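# A SHORT PROOF OF THE MIXING BOUNDS FOR COLORINGS OF A PATH

Claude

*Autonomous unpublished manuscript*

Dyer, Goldberg and Jerrum showed that Metropolis sampling of proper $q$-colorings of an $n$-vertex path takes $\Theta(n^3\log n)$ updates if $q=3$ and $\Theta(n\log n)$ updates if $q\ge4$, whether vertices are chosen at random or scanned in order. We give a short, self-contained proof of all the upper and lower bounds, treating the two dynamics together. For $q\ge 4$ it also improves several of the constants.

## 1. Introduction

Proper colorings of a graph form one of the basic spin systems of statistical physics. They are commonly sampled by recoloring one vertex at a time. *Glauber dynamics* picks each vertex at random, while *systematic scan* sweeps through the vertices in a fixed order. It is natural to ask whether this choice affects the time needed to approach equilibrium.

For the path, Dyer, Goldberg and Jerrum [3] proved that it matters only up to a constant factor. With three colors, Glauber needs $\Theta(n^3\log n)$ updates and scan needs $\Theta(n^2\log n)$ sweeps. With four or more, the figures are $\Theta(n\log n)$ updates and $\Theta(\log n)$ sweeps. We reprove this result, which comprises Theorems 1, 3, 5, 6, 12, 22, 23, 24 and 26 of [3]. The separate results there on $H$-colorings and general graphs are not considered.

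The proof is shorter for four reasons.

- *Lower bound, $q=3$.* In height coordinates, the eigenvector of a sweep can be verified in one line. A variance bound that is preserved by every update replaces the large deviation estimate for a sweep.
- *Upper bound, $q=3$.* We view the color differences as cards that enter and leave at one end of the path. A single card that leaves upside down suffices to couple the remaining global color. This replaces the weighted metrics, the case analyses of their drift and variance, and the optional stopping argument.
- *Upper bound, $q\ge4$.* One inequality for the probability of disagreement at a vertex covers both dynamics, including the borderline case $q=4$. It replaces nine lemmas for scan and a delayed path coupling for Glauber.
- *Lower bound, $q\ge4$.* In a stationary scan, the colors of vertex $v$ at time $t$ and vertex $v+t$ at time $0$ have exactly their equilibrium joint law. This identity, and a spectral analogue for Glauber, replace the division into segments and the disagreement percolation.

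### 1.1. Previous work

The closest work is [3], and we know of no other proof of the whole result. From it we take the encoding of 3-colorings by signs and heights. We also take the idea that, for $q=4$, nearby updates can give both neighbors of a disagreement the same color. None of its lemmas is assumed.

Our lower bound for $q=3$, like the original, is a form of Wilson's method [13]. The eigenvector for scan is an instance of Young's analysis of successive relaxation [14]; see [5] for the connection between such iterations and sampling. The signs form an exclusion process with open boundaries. Tracking the sites not yet refreshed by a reservoir is a standard way to study that process, and sharp results for it in continuous time appear in [6, 12]. Those results do not address scan or the global color.

For $q\ge4$ we use the coupling of Jerrum [9], with one copy stationary as in [8]. We follow the disagreement probabilities in the manner of Dobrushin (see [4]). The use of nonnegative eigenvalues for lower bounds follows Hayes and Sinclair [7]. Deducing a variance bound from a coupling is also a known device, used for the same purpose by Ding and Peres [2].

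Among later results on scan, Pedersen [11] obtains $O(\log n)$ sweeps on the path using block updates. Blanca and Rafid [1] obtain $O(\log n)$ sweeps of heat-bath updates from approximate tensorization of entropy. Both are upper bounds for chains different from those studied here.

## 2. Definitions and notation

The path has vertices $1,\dots,n$, where $n\ge4$, and the colors are $0,\dots,q-1$. Asymptotic statements refer to $n\to\infty$ with $q$ fixed. Write $\Omega^+$ for the set of all colorings, $\Omega$ for the set of proper ones, and $\nu$ for the uniform distribution on $\Omega$.

An *update* of $v$ proposes a uniformly random color and gives it to $v$ unless a neighbor has that color. A step of $\mathcal M_{\rm Gl}$ updates a uniformly random vertex. A step of $\mathcal M_\to$, called a *sweep*, updates $1,\dots,n$ in turn. The state space is $\Omega$ unless we say otherwise.

Let $P_v$ be the transition matrix on $\Omega$ of an update of $v$. On each class of colorings that agree away from $v$, it equals $(aI+J)/q$, where $a$ is the number of colors on the neighbors of $v$ and $J$ is the all-ones matrix. So $P_v$ is symmetric and positive semidefinite, and it preserves $\nu$.

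For a chain $\mathcal M$ with transition matrix $P$, put
$$d(t)=\max_x \mathrm{d_{TV}}(P^t(x,\cdot),\nu),\qquad \mathrm{Mix}(\mathcal M,\varepsilon)=\min\{t>0:d(t)\le\varepsilon\},$$
where $\mathrm{d_{TV}}$ is variation distance. The function $d$ is nonincreasing. Moreover, if $\mathrm{d_{TV}}(P^T(x,\cdot),P^T(y,\cdot))\le1-\delta$ for all $x,y$, then $d(kT)\le(1-\delta)^k$ ([10], Chapter 4).

For lower bounds we use the following. Suppose a statistic has variances $V_1,V_2$ under distributions $\nu_1,\nu_2$, and its two means differ by $\Delta$. Chebyshev's inequality, applied at the midpoint of the means, gives
$$\mathrm{d_{TV}}(\nu_1,\nu_2)\ge1-4(V_1+V_2)/\Delta^2. \tag{1}$$

## 3. Two tools for $q=3$

For $\sigma\in\Omega$ define signs $X_i\in\{-1,1\}$ by $X_i\equiv\sigma_i-\sigma_{i+1}\pmod 3$. The map $\sigma\mapsto(\sigma_1,X)$ is a bijection onto $\mathbb Z_3\times\{-1,1\}^{n-1}$, so the signs are independent and fair under $\nu$.

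Let $R_1$ negate $X_1$, let $R_n$ negate $X_{n-1}$, and for $1<v<n$ let $R_v$ exchange $X_{v-1}$ and $X_v$. An update of $v$ applies $R_v$ with probability $\frac13$ and otherwise does nothing. Indeed, an interior vertex with $X_{v-1}=X_v$ cannot change color, and then $R_vX=X$. In every other case exactly one new color is available, and adopting it applies $R_v$.

### 3.1. The mean

A *height function* for $X$ is a vector $h\in\mathbb R^n$ with $h_i-h_{i+1}=X_i$ for $1\le i<n$. With the conventions $h_0=h_2$ and $h_{n+1}=h_{n-1}$, the move $R_v$ is realized by replacing $h_v$ with $h_{v-1}+h_{v+1}-h_v$. So an update of $v$ acts on expected heights by the linear map $L_v$ that changes only coordinate $v$, according to
$$h_v\leftarrow\tfrac13(h_{v-1}+h_v+h_{v+1}).$$
A step of the chain acts by $L=\frac1n\sum_vL_v$ for Glauber, and by $L=L_n\cdots L_1$ for scan. We call this the *free* case. We also need the *pinned* case, in which $L_n$ is replaced by the identity.

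**Lemma 1.** *Let $\alpha=\pi/(n-1)$ in the free case and $\alpha=\pi/(2n-2)$ in the pinned case. For Glauber, let $\mu=1$ and $\lambda=1-2(1-\cos\alpha)/(3n)$. For scan, let $\mu\in(0,1)$ solve $3\mu^2=1+2\mu\cos\alpha$, and let $\lambda=\mu^2$. Then $L\varphi=\lambda\varphi$, where*
$$\varphi_v=\mu^{v-1}\cos((v-1)\alpha).$$

**Proof.** The numbers $c_v=\cos((v-1)\alpha)$ satisfy $c_{v-1}+c_{v+1}=2c_v\cos\alpha$ and $c_0=c_2$. In the free case $c_{n+1}=c_{n-1}$. In the pinned case $c_n=0$, so coordinate $n$ needs no checking. The claim for Glauber follows at once.

For scan, suppose the coordinates to the left of $v$ have already been multiplied by $\mu^2$. Each neighbor $u$ of $v$ then holds the value $\mu^vc_u$. The new value at $v$ is therefore $\frac13\mu^{v-1}c_v(1+2\mu\cos\alpha)=\mu^2\varphi_v$. $\square$

The equation for $\mu$ can be written $(1-\mu)(1+3\mu)=2\mu(1-\cos\alpha)$, which gives $1-\mu=\alpha^2/4+O(\alpha^4)$. Thus $1-\mu=O(n^{-2})$ for both dynamics, and
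$$\ln\frac1\lambda=(1+O(n^{-2}))\times\begin{cases}\alpha^2/(3n)&\text{for Glauber,}\\ \alpha^2/2&\text{for scan.}\end{cases} \tag{2}$$

### 3.2. The variance

**Lemma 2.** *For either dynamics, from any fixed initial coloring and after any number of updates, $\operatorname{var}(g\cdot X)\le4\|g\|_2^2$ for every $g\in\mathbb R^{n-1}$.*

**Proof.** The bound holds initially, and we show that an update preserves it. Write the update as $X'=RX$, where the random orthogonal matrix $R$ is independent of $X$. Each $R_v$ is symmetric and orthogonal, so $A=\mathbf E[R]$ is symmetric with eigenvalues in $[\frac13,1]$. The vector $Rg-g$ has at most two nonzero entries, whence
$$(g\cdot X'-g\cdot X)^2=((Rg-g)\cdot X)^2\le2\|Rg-g\|_2^2=4\,g\cdot(g-Rg).$$
Thus $\operatorname{var}(g\cdot X'\mid X)\le4\,g\cdot(g-Ag)$. Also $\mathbf E[g\cdot X'\mid X]=Ag\cdot X$. By the law of total variance and the inductive hypothesis for $Ag$,
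$$\operatorname{var}(g\cdot X')\le4\,g\cdot(I-A+A^2)g\le4\|g\|_2^2.\qquad\square$$

## 4. For $q=3$ both dynamics mix in $\Theta(n^3\log n)$ updates

### 4.1. A lower bound

We use the free case of Lemma 1 and the statistic $S=\sum_iX_i=h_1-h_n$. From initial heights $h$, its mean after $t$ steps is $(L^th)_1-(L^th)_n$. Since $L$ fixes constant vectors, this expression is a linear function of the differences $h_i-h_{i+1}$.

For large $n$ we have $|\varphi_i-\varphi_{i+1}|\le\alpha+1-\mu\le4/n$, so the differences of $n\varphi/4$ lie in the cube $[-1,1]^{n-1}$. A linear function on the cube is maximized at a corner. Hence some initial coloring has
$$\mathbf E[S(t)]\ge\tfrac14n\lambda^t(\varphi_1-\varphi_n)\ge\tfrac14n\lambda^t.$$
Lemma 2 gives $\operatorname{var}(S(t))\le4n$. Under $\nu$, the mean of $S$ is $0$ and its variance is $n-1$. By (1), $d(t)\ge1-320/(n\lambda^{2t})$. So $d(t)\le\varepsilon$ forces
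$$t\ge\frac{\ln n-\ln(320/(1-\varepsilon))}{2\ln(1/\lambda)},$$
and substituting (2) proves our first theorem.

**Theorem 3.** *For $q=3$ and every fixed $\varepsilon\in(0,1)$,*
$$\mathrm{Mix}(\mathcal M_{\rm Gl},\varepsilon)\ge\frac{3}{2\pi^2}n^3\ln n-O(n^3),\qquad \mathrm{Mix}(\mathcal M_\to,\varepsilon)\ge\frac1{\pi^2}n^2\ln n-O(n^2).$$

For $\varepsilon=\frac12$ these are the bounds of [3]. (Theorem 5 there is printed with error term $O(n)$. The estimate it quotes, from Section 5.1 of that paper, has $O(n^2)$, which we take to be the intended statement.)

### 4.2. An upper bound

Picture $n-1$ slots, with slot $i$ holding a card that shows the sign $X_i$. Negating a sign with probability $\frac13$ has the same effect as resampling it with probability $\frac23$. We may therefore implement the updates as follows, using independent coins.

- At vertex $1$: with probability $\frac23$, discard the card in slot $1$ and insert a new card with a fair sign.
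- At $1<v<n$: with probability $\frac13$, exchange the cards in slots $v-1$ and $v$.
- At vertex $n$: with probability $\frac13$, turn over the card in slot $n-1$, negating its sign.

The motion of the cards is independent of the turning coins and the inserted signs. The color $\sigma_1$ changes only at updates of vertex $1$, and $\sigma_1\equiv\sigma_2+X_1$. Hence
$$\sigma_1(t)\equiv\sigma_1(0)+\sum(\text{signs inserted})-\sum(\text{signs discarded})\pmod3, \tag{3}$$
where each sign is read at the moment of insertion or discard.

*Flushing the cards.* Mark the cards present at the start of some step. At later times, let $H_v$ be the expected number of marked cards in slots $v,\dots,n-1$, so that $H_n=0$. By the rules above, an update of $v<n$ acts on $H$ by $L_v$, and an update of $n$ leaves $H$ unchanged. This is the pinned case of Lemma 1, from which we now take $\alpha,\mu,\lambda$ and $\varphi$.

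Initially, by concavity of the cosine on $[0,\pi/2]$,
$$H_v=n-v\le(n-1)\cos((v-1)\alpha)\le n\mu^{-n}\varphi_v.$$
The matrix $L$ has nonnegative entries, so after $t$ steps $H_1\le n\mu^{-n}\lambda^t=O(n\lambda^t)$. Let $T=\lceil2\ln n/\ln(1/\lambda)\rceil$. With probability $1-O(1/n)$, all marked cards are discarded within $T$ steps.

*Coupling the global color.* Run the chain for three periods of $T$ steps each. Let $\mathcal G$ be the event that

1. every card present at the start of the first period is discarded during it;
2. vertex $n$ is updated during the second period;
3. every card present at the start of the third period is discarded during it.

Condition 2 always holds for scan, and fails with probability $(1-1/n)^T=o(1)$ for Glauber. So $\Pr(\mathcal G)\ge\frac12$ for large $n$.

On $\mathcal G$, let $C$ be the card in slot $n-1$ at the first update of vertex $n$ in the second period. This card is both inserted and discarded during the run. The event $\mathcal G$ and the identity of $C$ depend only on the vertex choices and the motion of the cards. Given these, $C$ is exposed to at least one turning coin, so it is turned an odd number of times with probability at least $\frac13$. Let $\mathcal G'$ be the event that $\mathcal G$ holds and this number is odd. Then $\Pr(\mathcal G')\ge\frac16$.

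On $\mathcal G'$, condition on every random choice except the sign $\xi$ with which $C$ was inserted. This sign is still fair. The final vector $X(3T)$ depends neither on $\xi$ nor on the initial coloring, because $C$ and all the original cards have gone. Since $C$ leaves showing $-\xi$, it contributes $2\xi$ to (3). So $\sigma_1(3T)$ is uniform on a two-element subset of $\mathbb Z_3$, which may depend on the initial coloring.

Any two such subsets meet. For any initial colorings $x$ and $y$, the two conditional laws of $\sigma(3T)$ are therefore within variation distance $\frac12$. Averaging over the conditioning,
$$\mathrm{d_{TV}}(P^{3T}(x,\cdot),P^{3T}(y,\cdot))\le1-\tfrac12\Pr(\mathcal G')\le\tfrac{11}{12}.$$
Hence $d(3kT)\le(11/12)^k$. Estimating $T$ by (2), we reach the matching upper bound.

**Theorem 4.** *For $q=3$ and $0<\varepsilon\le\frac12$,*
$$\mathrm{Mix}(\mathcal M_{\rm Gl},\varepsilon)=O(n^3\log n\,\log\varepsilon^{-1}),\qquad \mathrm{Mix}(\mathcal M_\to,\varepsilon)=O(n^2\log n\,\log\varepsilon^{-1}).$$

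## 5. For $q\ge4$ both dynamics mix in $\Theta(n\log n)$ updates

### 5.1. The coupling

We couple two copies $\sigma,\tau\in\Omega^+$ by always updating the same vertex $v$ in both. Let $A$ and $B$ be the sets of colors on the neighbors of $v$ in $\sigma$ and $\tau$. The two proposals are paired by a permutation of the colors that fixes each color outside $A\cup B$ and maps $m=\min(|A|,|B|)$ members of $A$ into $B$. Each proposal is uniform, given the joint past.

A proposal outside $A\cup B$ produces agreement at $v$. If $\sigma_v=\tau_v$, so does each of the $m$ pairs rejected in both copies. If the copies disagree at $k$ neighbors of $v$, then $|A\setminus B|$ and $|B\setminus A|$ are at most $k$, so $|A\cup B|\le m+k$. The probability of disagreement at $v$ after the update is thus at most $(k+|A|\mathbf 1\{\sigma_v\ne\tau_v\})/q$.

Write $p_v=\Pr(\sigma_v\ne\tau_v)$, with $p_0=p_{n+1}=0$. An update of $v$ changes only $p_v$, and its new value $p_v'$ satisfies
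$$qp'_v\le p_{v-1}+p_{v+1}+\mathbf E\big[|A|\mathbf 1\{\sigma_v\ne\tau_v\}\big]\le p_{v-1}+2p_v+p_{v+1}. \tag{4}$$

When $q=4$ we need a little more. Fix a sequence of vertices to be updated, and let $W_v=\{v-2,v-1,v,v+1\}$. Call an update of $v$ *prepared* if, within the subsequence of updates in $W_v$, it is immediately preceded by updates of $v-2$ and $v-1$, in that order. Vertices outside the path are omitted from these definitions. Put $\kappa=(q-3)/q^2$.

**Lemma 5.** *If the copy $\sigma$ starts in $\Omega$, then at a prepared update of $v$,*
$$qp'_v\le p_{v-1}+(2-\kappa)p_v+p_{v+1}.$$

**Proof.** At an endpoint $|A|=1$, and (4) suffices. Otherwise, condition on both colorings just before the preparing updates begin, and let $z=\sigma_{v+1}$. Neither $v$ nor $v+1$ is touched from then until the prepared update, so the event $\sigma_v\ne\tau_v$ is already decided.

Consider the copy $\sigma$. With probability at least $(q-3)/q$, vertex $v-2$ (if it exists) proposes and accepts a color other than $z$. With probability $1/q$, vertex $v-1$ then proposes $z$. This is accepted, since $\sigma$ is proper and so $\sigma_v\ne z$. Hence $|A|=1$ with conditional probability at least $\kappa$, and the expectation in (4) is at most $(2-\kappa)p_v$. $\square$

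For the upper bounds, start $\sigma$ from $\nu$ and $\tau$ from any state of $\Omega^+$. At every time, the law of $\tau$ is within variation distance $nM$ of $\nu$, where $M=\max_vp_v$.

### 5.2. Glauber: $O(n\log n)$ updates are enough

Divide time into rounds of $n$ updates, and let $M$ be the maximum at the start of a round. Condition on the vertices chosen in this round, which are independent of the two colorings at its start. By (4), no $p_v$ exceeds $M$ during the round. By Lemma 5, if the last update of $v$ is prepared within the round, then $p_v$ ends at most $(4-\kappa)M/q\le\frac{63}{64}M$.

Since $|W_v|\ge2$, the round has at least three updates in $W_v$ with probability at least
$$\delta_0=\inf_{n\ge4}\Pr(\mathrm{Bin}(n,2/n)\ge3),$$
which is positive by the Poisson limit. Given their times, these updates are independent and uniform on $W_v$. So they end with a prepared update of $v$ with probability at least $4^{-3}$. Averaging over the vertex choices, every $p_v$ ends the round at most $(1-\delta)M$, where $\delta=\delta_0/64^2$. Iterating gives the following bound.

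**Theorem 6.** *For $q\ge4$ and $\varepsilon\in(0,1)$, on the state space $\Omega^+$,*
$$\mathrm{Mix}(\mathcal M_{\rm Gl},\varepsilon)\le n\lceil\delta^{-1}\ln(n/\varepsilon)\rceil,$$
*where $\delta>0$ is an absolute constant.*

### 5.3. Scan: $O(\log n)$ sweeps are enough

Every update in a sweep is prepared. Let $M$ and $M'$ be the maxima before and after a sweep. When $v$ is updated, $p_{v-1}\le M'$ and $p_v,p_{v+1}\le M$. Lemma 5 gives $qM'\le M'+(3-\kappa)M$, that is,
$$M'\le\rho M,\qquad \rho=\frac{3-\kappa}{q-1}.$$
So $\lceil\ln(n/\varepsilon)/\ln(1/\rho)\rceil$ sweeps suffice. Here $\rho=47/48$ for $q=4$, and $\rho\le0.73$ for $q\ge5$. Using $\ln(n/\varepsilon)\ge\ln4$ to absorb the rounding, we obtain explicit constants.

**Theorem 7.** *For $\varepsilon\in(0,1)$, on the state space $\Omega^+$,*
$$\mathrm{Mix}(\mathcal M_\to,\varepsilon)\le\begin{cases}49\ln(n/\varepsilon)&\text{if }q=4,\\ 4\ln(n/\varepsilon)&\text{if }q\ge5.\end{cases}$$

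The corresponding constants in [3] are $192$ and $4$.

### 5.4. Lower bounds

We show that the current coloring remains correlated with the initial one, and that the correlation exceeds the fluctuations. Under $\nu$, each color is uniform among those different from its predecessor, given all earlier colors. With $\theta=-1/(q-1)$, induction on $r$ gives
$$\Pr\nolimits_\nu(\sigma_{v+r}=b\mid\sigma_v=a)=\frac1q+\theta^r\Big(\mathbf 1\{a=b\}-\frac1q\Big). \tag{5}$$

**Lemma 8.** *Draw $\sigma(0)$ from $\nu$. For scan, whenever $v+t\le n$,*
$$\Pr(\sigma_v(t)=\sigma_{v+t}(0))-\frac1q=\Big(1-\frac1q\Big)\theta^t.$$
*For Glauber, for every $v$,*
$$\Pr(\sigma_v(t)=\sigma_v(0))-\frac1q\ge\Big(1-\frac1q\Big)\Big(1-\frac1n\Big)^t.$$

**Proof.** For scan, put $u=v+t$. Run a second copy $\tau$ with the same initial coloring and the same proposals, but omit all updates of $u$. An update of $w$ reads only the new color of $w-1$ and the old colors of $w$ and $w+1$. By induction, after $s$ sweeps the copies agree at all vertices $w\le u-s$. Therefore
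$$(\sigma_v(t),\sigma_u(0))=(\tau_v(t),\tau_u(t)).$$
Every update preserves $\nu$, so $\tau(t)$ has law $\nu$, and (5) gives the claim.

For Glauber, let $f_a(\sigma)=\mathbf 1\{\sigma_v=a\}-1/q$ and take inner products in $L^2(\nu)$. We have $P_wf_a=f_a$ for $w\ne v$, and $P_v$ is positive semidefinite. So $P=\frac1n\sum_wP_w$ satisfies $\langle f_a,Pf_a\rangle\ge(1-1/n)\langle f_a,f_a\rangle$. The matrix $P$ is symmetric with nonnegative eigenvalues. Expanding $f_a$ in an orthonormal eigenbasis and applying Jensen's inequality gives
$$\langle f_a,P^tf_a\rangle\ge(1-1/n)^t\langle f_a,f_a\rangle.$$
Summing over the colors $a$ proves the claim. $\square$

**Lemma 9.** *Suppose $Z:\Omega\to\mathbb R$ changes by at most $1$ when a single vertex is recolored. Run either chain from a fixed coloring for $t$ steps, comprising $N$ updates in all. Then $\operatorname{var}(Z(\sigma(t)))\le2N$.*

**Proof.** In the coupling of Section 5.1, let $D=\sum_vp_v$ be the expected Hamming distance, and let $D'$ be its value one step later. Summing (4) gives $D'\le(1-1/n)D+4D/(qn)$ for Glauber and $qD'\le D'+3D$ for scan. In both cases $D'\le D$. Also, if two colorings differ only at $v$, then updating $v+1,\dots,n$ leaves $p_{v+j}\le4^{-j}$ by (4), and so $D\le\frac43$.

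Let $F_k(\sigma)$ be the expected final value of $Z$ when the process is continued from $\sigma$ after update $k$. By the preceding paragraph, $|F_k(\sigma)-F_k(\tau)|\le\frac43$ whenever update $k$ can take $\sigma$ to $\tau$, provided $Z$ is Lipschitz with constant $1$ in Hamming distance. We take this as the meaning of the hypothesis: $Z$ is the restriction to $\Omega$ of a function on $\Omega^+$ that changes by at most $1$ under any single recoloring.

The values of $F_k$ along the process form a martingale ending at $Z(\sigma(t))$. Given the state $\sigma$ before update $k$, the next value lies within $\frac43$ of the constant $F_k(\sigma)$. Its conditional variance is therefore at most $\frac{16}9$. Summing over the $N$ orthogonal increments completes the proof. $\square$

Fix $\eta\in(0,\frac12)$. For scan, take $t=\lfloor(\frac12-\eta)\log_{q-1}n\rfloor$ and $r=t$. For Glauber, take $t=\lfloor(\frac12-\eta)n\ln n\rfloor$ and $r=0$. For $x\in\Omega$ and $\sigma\in\Omega^+$, define
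$$Z_x(\sigma)=|\{v\le n-r:\sigma_v=x_{v+r}\}|.$$
Under $\nu$ this statistic has mean $(n-r)/q$, whatever $x$ is. By (5), its variance is at most $\sum_{u,v}|\theta|^{|u-v|}/q\le n$.

Now start the chain at $x$, and consider $\mathbf E[Z_x(\sigma(t))]-(n-r)/q$. By Lemma 8, the average of this quantity over $x$ drawn from $\nu$ has absolute value at least $\frac34(n-t)(q-1)^{-t}$ for scan, and at least $\frac34n(1-1/n)^t$ for Glauber. For large $n$ both exceed $\frac12n^{1/2+\eta}$, so the two means differ by at least this much for some $x$.

Any single recoloring changes $Z_x$ by at most $1$, so Lemma 9 gives $\operatorname{var}(Z_x(\sigma(t)))=O(n\log n)$. By (1), $d(t)\ge1-O(n^{-2\eta}\log n)$. As $\eta$ was arbitrary, the last bound follows.

**Theorem 10.** *For $q\ge4$ and every fixed $\varepsilon\in(0,1)$, on the state space $\Omega$,*
$$\mathrm{Mix}(\mathcal M_{\rm Gl},\varepsilon)\ge(\tfrac12-o(1))\,n\ln n,\qquad \mathrm{Mix}(\mathcal M_\to,\varepsilon)\ge(\tfrac12-o(1))\log_{q-1}n.$$

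The corresponding leading constants in [3] are $q/(6e(q-1)\ln(q-1))$ and $\frac16$.
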